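\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\T{{\cal T}}
\begin{document}

\title{How small can a Planck star be?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The radius of a Planck star of mass $m$ is usually taken to be $(m/m_{\scriptscriptstyle P})^n\,l_{\scriptscriptstyle P}$ with $n=1/3$, which is where the curvature becomes planckian. We show that a star that comes back out through a white hole, after a homogeneous bounce of the black hole interior, must be much larger. The bounce creates pairs, and an exact sum rule prevents the expansion from undoing what the contraction has done. For a massless minimally coupled scalar this gives a lower bound on the luminosity of the white hole, whatever the metric in the quantum region. Energy balance then requires a radius of at least about $(m\tau)^{1/4}$ in Planck units, where $\tau$ is the lifetime of the black hole. Hence $n\ge1/2$, and $n=1$ if $\tau$ is of the order of the Hawking time. No entropy bound and no hypothesis on firewalls is used. For a prompt symmetric bounce, photons alone give $(m^2\tau)^{1/5}$, hence $n\ge3/5$. The mass of the emerging object is bounded from below as well.
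\end{abstract}
\maketitle

Quantum gravity can become observable if a large number lifts the Planck length to an accessible scale. In gravitational collapse, this number can be the mass of the star in Planck units. Rovelli and Vidotto \cite{RV} have argued that collapse ends in a bounce, within a quantum region, the Planck star, of radius
\be
r\sim\left(\frac{m}{m_{\scriptscriptstyle P}}\right)^{n} l_{\scriptscriptstyle P},
\ee
and that primordial black holes could reveal this by exploding today. Here we derive lower bounds on $n$. For a large class of bounces, they exclude the value that is commonly adopted.

Two values were proposed in \cite{RV}. Asking where the curvature becomes planckian gives $n=1/3$. Asking that the star purify the Hawking radiation, with no firewall and within an entropy bound, suggests $n=1$. The first has become standard in the geometries where the black hole turns into a white hole \cite{HR,BCDHR,AOS,LMYZ,HRS}. The second rests on a heuristic argument about information.

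Quantum fields on nonsingular black holes have been studied mostly in a two-dimensional approximation, where all radiation is due to the redshift of light rays \cite{BDS,DLP,FZ} (see also \cite{ALS}). The resulting constraints are chiefly on times. In units $G=c=\hbar=1$, a planckian remnant needs a time $m^4$ to return the information \cite{CW,Preskill,BBCP} (an argument for $m^5$ is in \cite{MD}). A large white hole is destabilized by infalling radiation \cite{Eardley}, and the cure proposed is to shorten its life to about $m\ln m$ \cite{DLP}. This approximation misses the particles created by the change in the radius of the spheres. That such creation can drastically affect a white hole is an old idea, due to Zel'dovich, Novikov and Starobinsky \cite{ZNS} (see also \cite{WR}). Their white hole begins at a singularity, where the initial state has to be postulated. In a bounce the initial state is known, and the unknown is the geometry. One may hope that a suitable geometry reabsorbs in the expansion what it has created in the contraction.

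Here we show that a homogeneous geometry cannot do so. The created radiation grows as the quantum region shrinks, and it must be paid for by the mass of the hole. This sets a minimal size for the star, which shortening the life of the white hole does not lower.

The key tool comes from scattering theory. It is the first of the trace identities of Buslaev, Faddeev and Zakharov \cite{BF,ZF}, which equate frequency integrals of a scattering amplitude to integrals of the potential. These identities have recently been applied to particle production in cosmology by Ageeva and Stepanov \cite{AS}. What we add is that the amplification inside a black hole and the losses at the two barriers outside combine into a single geometric integral, and that this integral bounds the power reaching infinity.

Let us describe the geometry. By a \emph{homogeneous bounce} we mean a smooth spherically symmetric metric with a further Killing field $\partial_x$, made of three regions joined at nondegenerate Killing horizons. In each region
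\be
ds^2=F(\eta)\,(d\eta^2-dx^2)+r^2(\eta)\,d\omega_2^2,
\label{metric}
\ee
where $d\omega_2^2$ is the metric of the unit sphere, $r>0$, and $\eta$ spans the real line. The first and the last region are the exteriors of the black hole and of the white hole. They are static and asymptotically flat: $F>0$, $x$ is the time and $\eta$ the tortoise coordinate. Between them lies the interior. Here $F<0$, and $\eta$ is a time that runs from the black hole horizon to the white hole horizon. The interiors of \cite{BCDHR,AOS,SV} have this form. We normalize $x$ to be the time at infinity outside the white hole.

We assume that in each region $r'/r$ vanishes at both ends and $(1+|\eta|)\,r''/r$ is integrable (prime is $d/d\eta$). This is automatic at a nondegenerate horizon, and true at infinity for a Schwarzschild falloff. We assume no field equation, no bound on the curvature and no symmetry under time reversal.

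Let $M$ be the Misner-Sharp mass, defined by $1-2M/r=(\nabla r)^2=r'^2/F$. Let $dz=|F|\,d\eta$, which is the affine element along radial light rays. Define
\be
J=\int\left(\frac{2M}{r}-1\right)\frac{dz}{r^2},
\label{J}
\ee
where the integral runs through the three regions, from infinity to infinity. Equivalently,
\be
J=I-I_b-I_w,\qquad I=\int\left(\frac{r'}{r}\right)^{2}d\eta .
\label{I}
\ee
Here $I$ is computed in the interior, and $I_b$ and $I_w$ are the same integral in the exterior of the black and of the white hole.

Our main result is the following. \emph{Let a massless minimally coupled scalar field propagate on a homogeneous bounce with $J>0$, and let the modes coming from infinity towards the black hole be in their vacuum. Whatever the state of the other modes, the luminosity of the white hole satisfies}
\be
L\ \ge\ \frac{\pi}{16}\,J^2 .
\label{main}
\ee

To prove this, it is enough to consider the spherical modes, since the others add a nonnegative flux at infinity. For $\phi=\chi(\eta)\,e^{-i\omega x}/r$ the wave equation reads, in all three regions,
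\be
\chi''+(\omega^2-V)\,\chi=0,\qquad V={r''}/{r}.
\label{mode}
\ee
The potential $V$ is the term dropped in the two-dimensional approximation. The solution that behaves as $e^{-i\omega\eta}$ for $\eta\to-\infty$ becomes
\be
\chi\to\alpha\,e^{-i\omega\eta}+\beta\,e^{i\omega\eta},\qquad |\alpha|^2-|\beta|^2=1,
\label{ab}
\ee
for $\eta\to+\infty$. In an exterior, $1/|\alpha|^2$ is the probability of crossing the barrier in either direction. We call it $\T_b$ for the black hole and $\T_w$ for the white hole. In the interior $\eta$ is a time, and $\alpha$ and $\beta$ are Bogoliubov coefficients.

Follow a wave of frequency $\omega>0$ sent towards the black hole. It enters with probability $\T_b$, and just inside the horizon it is proportional to $e^{-i\omega(\eta+x)}$. After the bounce it has acquired the component $\beta e^{i\omega(\eta-x)}$, which has negative frequency and moves in the opposite direction. This component leaves the white hole and reaches infinity with probability $\T_w$. The annihilation operator of an outgoing mode is therefore
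\be
B=\sigma A^\dagger+X,\qquad |\sigma|^2=\T_b\T_w|\beta|^2,
\ee
where $\beta$ is that of the interior, $A$ annihilates the incoming mode, and $X$ is built from the remaining modes. Since $A$ annihilates the state and commutes with $X$ and $X^\dagger$, the cross terms in $\langle B^\dagger B\rangle$ vanish, and $\langle X^\dagger X\rangle\ge0$. Thus the occupation number at infinity obeys
\be
N(\omega)\ge\T_b\T_w|\beta|^2 .
\label{N}
\ee
Because $\T_b\T_w\le1$, this implies
\be
\ln(1+N)\ge\ln|\alpha|^2+\ln\T_b+\ln\T_w .
\label{lnN}
\ee

Each term on the right can be integrated exactly. We use the following standard facts \cite{ZF,Marchenko}, valid when $(1+|\eta|)V$ is integrable. The function $\alpha(\omega)$ is analytic in the upper half plane, where it vanishes only at the bound states of $-d^2/d\eta^2+V$. If there are none, then for $\kappa>0$
\be
\ln\alpha(i\kappa)=\frac{\kappa}{\pi}\int_0^\infty\frac{\ln|\alpha(\omega)|^2}{\omega^2+\kappa^2}\,d\omega .
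\label{poisson}
\ee
For large $\kappa$, $\alpha(i\kappa)=1+(2\kappa)^{-1}\!\int V d\eta+o(1/\kappa)$.

Our potential has no bound states, whatever the function $r(\eta)$, because an integration by parts gives
\be
\int\left(|\chi'|^2+V|\chi|^2\right)d\eta=\int\Big|\chi'-\frac{r'}{r}\chi\Big|^2d\eta\ge0 .
\ee
Multiply \eqref{poisson} by $\kappa$ and let $\kappa\to\infty$. The limit can be taken under the integral by monotone convergence, since $|\alpha|\ge1$. Using $V=(r'/r)'+(r'/r)^2$ we find
\be
\int_0^\infty\ln|\alpha|^2\,d\omega=\frac\pi2\int V d\eta=\frac\pi2\int\left(\frac{r'}{r}\right)^{2}d\eta .
\label{sum}
\ee
The point is that the last integrand is local and positive. The phase between contraction and expansion can be tuned so that a given frequency is not excited. But in the integral over frequencies, every stretch of the interior can only add.

The identity \eqref{sum} holds in each of the three regions. Inserting it in \eqref{lnN} and using \eqref{I} gives
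\be
\int_0^\infty\ln(1+N)\,d\omega\ \ge\ \frac\pi2\,J\ \equiv\ \Omega .
\label{Omega}
\ee
It remains to find the cheapest spectrum compatible with this. Maximizing over $N\ge0$ at each frequency,
\be
\Omega\ln(1+N)-\omega N\le
\begin{cases}
\Omega\ln\frac\Omega\omega-\Omega+\omega, & \omega<\Omega,\\
0, & \omega\ge\Omega .
\end{cases}
\ee
The right hand side integrates to $\Omega^2/2$. Therefore
\be
L\ge\int_0^\infty\frac{d\omega}{2\pi}\,\omega N\ge\frac{1}{2\pi}\left(\Omega^2-\frac{\Omega^2}{2}\right)=\frac{\pi}{16}J^2,
\ee
which proves \eqref{main}.

The bound can be evaluated on any given metric. For that of \cite{SV}, where $F=1-2m/r$ and $r^2=z^2+r_0^2$, one finds $J=4m/3r_0^2-\pi/2r_0$. More importantly, it can be evaluated when the metric of the quantum region is not known.

Let us apply it to a Planck star. In a realistic spacetime only a finite range of $x$ is present. It ends on one side at the collapsing matter, and on the other at the region where the black hole horizon turns into a white hole horizon \cite{HR,BCDHR}. From outside the black hole, this range is seen as a duration $\tau_b$, the lifetime of the black hole. From outside the white hole it is seen as a duration $\tau_w$, which may be different.

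Suppose that the Einstein equations hold outside a quantum region lying in the interior. Before this region the metric is Schwarzschild, with mass $m$, down to a radius $r_b$. After it the metric is Schwarzschild, with mass $m_w$, from a radius $r_w$ on. These radii are what we mean by the size of the star, as in \cite{RV}. We take $r_b\le m$ and $r_w\le m_w$, since otherwise the quantum region is already comparable to a horizon.

On the white side $dz=|dr|$, while on the black side our normalization of $x$ gives $dz=(\tau_b/\tau_w)|dr|$. The quantum region contributes a nonnegative amount to \eqref{I}. Integrating \eqref{J} over the rest,
\be
J\ \ge\ \frac{\tau_b}{\tau_w}\,\frac{m-r_b}{r_b^2}+\frac{m_w-r_w}{r_w^2}.
\label{Jb}
\ee
For a symmetric bounce, where the two sides have the same parameters, this gives
\be
L\ \ge\ \frac\pi4\,\frac{(m-r_b)^2}{r_b^4}.
\label{Lsym}
\ee
This exceeds the Hawking luminosity by a factor of order $(m/r_b)^4$. With $n=1/3$ it is of order $m^{2/3}$, far above the Planck luminosity.

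The white hole cannot radiate more than its mass. If the lifetimes are long compared with the Schwarzschild radii, and the range of $x$ is long compared with the range of $\eta$ spent in the quantum region, we can neglect the transients at the two ends and write
\be
L\,\tau_w\le m_w .
\label{balance}
\ee
This is the quasi-stationary balance by which the Hawking flux is turned into an evaporation time \cite{Hawking}. Insert \eqref{main} and \eqref{Jb}, and use $(p+q)^2\ge4pq$ on the two terms of \eqref{Jb}. The lifetime of the white hole drops out:
\be
\frac\pi4\ \tau_b\ \frac{m-r_b}{r_b^2}\ \frac{m_w-r_w}{r_w^2}\ \le\ m_w .
\label{master}
\ee
This inequality has two consequences.

The first concerns the size of the star. Let the white hole have the mass of the black hole, and let $r_q$ be the larger of $r_b$ and $r_w$. Since $(m-r)/r^2$ decreases for $r\le m$,
\be
r_q^4\ \ge\ \frac\pi4\,m\,\tau_b\left(1-\frac{r_q}{m}\right)^{2}.
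\label{size}
\ee
If $\tau_b\sim m^k$, with $1\le k\le3$, this means
\be
n\ \ge\ \frac{1+k}{4}.
\label{n}
\ee
Even the shortest lifetimes require $n\ge1/2$. The lifetime $m^2$ proposed in \cite{HR} requires $n\ge3/4$, also if the white hole phase is as brief as in \cite{DLP}. A lifetime of the order of the Hawking time, which is the case considered in \cite{RV}, requires $n=1$. The value $n=1/3$ is excluded throughout.

The second concerns the object that emerges. Leave $m_w$ free, and suppose only that both interiors are classical down to a quarter of their Schwarzschild radius, namely $r_b\le m/2$ and $r_w\le m_w/2$. The two fractions in \eqref{master} are then at least $2/m$ and $2/m_w$, so that
\be
m_w\ \ge\ \sqrt{\pi\,\tau_b/m}\ .
\label{mw}
\ee
For $\tau_b\sim m^3$ the emerging object has a mass, and therefore a radius, of order $m$. It cannot have radius $m^{1/3}$. Thus the exponent that was suggested in \cite{RV} by an argument about information follows here from the energy budget.

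Nature may have no scalar that is light enough and minimally coupled. Let us therefore consider photons. Their potential has bound states, so \eqref{sum} is not available, and we need some information on the quantum region. In exchange we can use many multipoles, and the bound is stronger.

For each of the two polarizations and each multipole $l\ge1$, the Maxwell equations on \eqref{metric} reduce to \eqref{mode} with
\be
V=\lambda F/r^2,\qquad \lambda=l(l+1).
\ee
The argument leading to \eqref{N} is unchanged. In the interior write $V=-\lambda q$, with $q=|F|/r^2>0$, and set $Q=\int q\,d\eta$. Consider a symmetric bounce. We call it \emph{prompt} if, for a constant $K$ independent of $m$, the quantum region lasts at most $Kr_b^2/m$ in $\eta$ and contributes at most $K/r_b$ to $Q$. This is the case when the region is crossed in a proper time of the order of the curvature radius $\sqrt{r_b^3/m}$, with $F$ and $r$ changing by bounded factors. It is what one expects from a bounce that takes a Planck time at Planck curvature.

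\emph{For a prompt symmetric bounce, there are positive constants $c$ and $c'$, depending only on $K$, such that for $r_b\le c'm$ the luminosity in photons satisfies}
\be
L\ \ge\ c\,\frac{m^3}{r_b^5}.
\label{photon}
\ee

To see this, write the solution \eqref{ab} as
\be
\chi(\eta)=e^{-i\omega\eta}+\frac1\omega\int_{-\infty}^\eta\!\sin[\omega(\eta-s)]\,V(s)\chi(s)\,ds .
\ee
Let $\epsilon(\eta)=\omega^{-1}\!\int_{-\infty}^\eta|V|\,ds$ and $\epsilon=\epsilon(\infty)$. Gronwall's inequality gives $|\chi|\le e^{\epsilon(\eta)}$, hence $|\chi-e^{-i\omega\eta}|\le e^{\epsilon(\eta)}-1$. Reading off $\alpha$ and $\beta$ for $\eta\to\infty$, we obtain
\begin{align}
|\alpha|&\le\tfrac12(1+e^\epsilon),\label{alphab}\\
|\beta|&\ge\frac1{2\omega}\left|\int Ve^{-2i\omega\eta}d\eta\right|-\tfrac12(e^\epsilon-1-\epsilon).\label{betab}
\end{align}

Take $r_b\le m/8$. In the Schwarzschild parts of the interior, $q\,d\eta=|dr|/r^2$ and $d\eta=r|dr|/(2m-r)$. The first relation gives
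\be
{15}/{m}\le Q\le{(K+2)}/{r_b},
\label{Q}
\ee
and shows that the parts with $r>8r_b$ carry at most $1/8$ of $Q$. The second shows that going from $8r_b$ to $r_b$ takes at most $32r_b^2/m$ in $\eta$. Place the origin of $\eta$ in the middle of the quantum region. Then at least $7/8$ of $Q$ comes from $|\eta|\le D$, where
\be
D=(K/2+32)\,r_b^2/m .
\ee
For $\omega\le\omega_*\equiv1/3D$ it follows that
\be
\int q\cos(2\omega\eta)\,d\eta\ge\left(\tfrac78\cos\tfrac23-\tfrac18\right)Q>\tfrac12Q .
\ee

Keep only the multipoles for which $\epsilon=\lambda Q/\omega\le1/2$. For these $e^\epsilon-1-\epsilon\le0.3\,\epsilon$, and \eqref{betab} gives
\be
|\beta|\ge\frac\epsilon4-0.15\,\epsilon=\frac{\lambda Q}{10\,\omega}.
\ee
In each exterior the corresponding value of $\epsilon$ is $\lambda/2m\omega$, which is at most $1/60$ by \eqref{Q}. Then \eqref{alphab} gives $\T_b\T_w\ge0.96$: these photons hardly feel the barriers.

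Let $\omega\ge4Q$, and let $p\ge1$ be the largest $l$ retained, so that $\omega/2Q<(p+1)(p+2)$. We have
\be
\sum_{l=1}^{p}(2l+1)\lambda^2=\frac{p^2(p+1)^2(p+2)^2}{3}\ge\frac1{18}\left(\frac{\omega}{2Q}\right)^{3}.
\ee
Using \eqref{N} for the $2(2l+1)$ modes of each multipole, the spectrum satisfies
\be
\frac{dL}{d\omega}\ \ge\ 2\times10^{-5}\ \frac{\omega^2}{Q},\qquad 4Q\le\omega\le\omega_* .
\label{spectrum}
\ee
If $r_b/m$ is below a constant that depends only on $K$, then $\omega_*\ge8Q$. Integrating from $\omega_*/2$ to $\omega_*$ gives $L\ge5\times10^{-6}\,\omega_*^3/Q$. With \eqref{Q}, this proves \eqref{photon}.

The constant we have obtained is poor, but the power is the one expected on dimensional grounds: an energy density $m^2/r_b^6$, times an area $r_b^2$, times the redshift factor $|F|\sim m/r_b$. The balance \eqref{balance} now requires either $r_b>c'm$, or
\be
r_b\ \ge\ (c\,m^2\tau_b)^{1/5}.
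\ee
For $\tau_b\sim m^k$ this is
\be
n\ \ge\ \frac{2+k}{5},
\ee
namely $3/5$, $4/5$ and $1$ for the three lifetimes considered above.

Notice that excluding $n=1/3$ does not require transplanckian photons. For this exponent, \eqref{spectrum} starts at $\omega\sim m^{-1/3}$. The photons with energy below a small fixed fraction $\delta$ of the Planck energy already carry a luminosity of order at least $\delta^3m^{1/3}$. In the quantum region their wavelength is much longer than the Planck length.

What about geometries with an inner horizon? Here the sum rule still applies, between the inner and the outer horizon, but we can conclude less.

In \cite{LMYZ,HRS} the interior of the white hole begins at an inner horizon of radius $r_-$. Suppose that the left-moving and right-moving modes entering it are uncorrelated, and that no radiation is sent towards the white hole. The interference term in the occupation number then vanishes, and $N\ge\T_w|\beta|^2$. The proof of \eqref{main} goes through, with $J$ integrated from $r_-$ to infinity. The metric of these papers has $F=1-2m/r+Cm^2/r^4$, with $C$ a planckian constant, which gives $J=(3m-4r_-)/5r_-^2$. Since $r_-\sim m^{1/3}$, the luminosity is again at least of order $m^{2/3}$. The absence of correlations is an additional hypothesis, which we have not derived.

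In the metric used in \cite{RV}, taken from Hayward \cite{Hayward}, there is no white hole, and the inner horizon surrounds a static core. The core was assumed there to be fed by the partners of the Hawking quanta. Consider the Unruh state \cite{Unruh}, and let $N_H=1/(e^{8\pi m\omega}-1)$. Just inside the outer horizon, the outgoing modes have occupation $N_H$ and the ingoing ones $(1-\T_b)N_H$. Pair creation preserves the difference. At the inner horizon the outgoing occupation is at least $\T_b|\beta|^2$, by the argument that gave \eqref{N}, so the ingoing one is at least $\T_b|\beta|^2-N_H$. If the metric is Schwarzschild down to $r_b\le m$, the ingoing quanta therefore carry into the core a power
\be
L_{\rm core}\ \ge\ \frac\pi{16}\,\frac{(m-r_b)^2}{r_b^4}-\frac1{768\pi m^2}.
\ee
Over a time of order $m^3$ this amounts to much more than $m$, unless $r_b$ is of order $m$. This speaks against a small core that remains unchanged during the evaporation. It is not a contradiction by itself, because the partners of these quanta have negative Killing energy and accumulate just outside the inner horizon. (On quantum fluxes at the inner horizon of regular black holes, see also \cite{McMaken}.)

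Let us separate what is exact from what is not. The luminosity bounds \eqref{main} and \eqref{photon} are exact statements about test fields on the geometries described. The bounds on sizes use in addition the quasi-stationary balance \eqref{balance}. A geometry that violates them cannot be a good approximation to the physics, because it ignores a radiation heavier than the hole. We have not computed the back reaction, and we have not shown that a geometry that satisfies them is realized. The argument does not cover rotation, a bounce that varies rapidly along the interior, or a quantum region in which fields do not propagate on any effective metric. In particular it leaves open a planckian remnant with no classical interior near its horizon.

The physical picture is simple. The interior of an old black hole is a long cylinder, and its length records the age of the hole. When the cylinder bounces, each portion of it creates pairs, and the thinner it gets, the more it creates. One member of each pair travels towards the star and the other towards the exit. An old black hole has a long cylinder to pay for, and can afford it only if the cylinder does not become thin.

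This matters for the primordial black holes that could be exploding today, for which $\tau_b$ is the age of the universe, about $8\times10^{60}$ Planck times. A lifetime $m^2$ selects a mass of about $10^{23}\,$kg, the case studied in connection with fast radio bursts \cite{BRV}. For this mass \eqref{size} gives
\be
r_q\gtrsim10^{-10}\ {\rm cm},
\ee
thirteen orders of magnitude above the radius where the curvature is planckian. For the mass of $10^{12}\,$kg considered in \cite{RV}, treated as constant, it gives $r_q\gtrsim0.9\,m$, that is
\be
r_q\gtrsim7\times10^{-14}\ {\rm cm},
\ee
to be compared with $10^{-26}\,$cm for $n=1/3$. Of the two sizes originally proposed, only the larger is compatible with a homogeneous bounce. It is the one from which the signal in the GeV range was inferred.

\centerline{------}

\begin{thebibliography}{99}

\bibitem{RV} C.~Rovelli and F.~Vidotto, ``Planck stars,'' Int. J. Mod. Phys. D {\bf 23}, 1442026 (2014), arXiv:1401.6562.

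\bibitem{HR} H.~M.~Haggard and C.~Rovelli, Phys. Rev. D {\bf 92}, 104020 (2015), arXiv:1407.0989.

\bibitem{BCDHR} E.~Bianchi, M.~Christodoulou, F.~D'Ambrosio, H.~M.~Haggard and C.~Rovelli, Class. Quantum Grav. {\bf 35}, 225003 (2018), arXiv:1802.04264.

\bibitem{AOS} A.~Ashtekar, J.~Olmedo and P.~Singh, Phys. Rev. Lett. {\bf 121}, 241301 (2018), arXiv:1806.00648.

\bibitem{LMYZ} J.~Lewandowski, Y.~Ma, J.~Yang and C.~Zhang, Phys. Rev. Lett. {\bf 130}, 101501 (2023), arXiv:2210.02253.

\bibitem{HRS} M.~Han, C.~Rovelli and F.~Soltani, Phys. Rev. D {\bf 107}, 064011 (2023), arXiv:2302.03872.

\bibitem{BDS} E.~Bianchi, T.~De~Lorenzo and M.~Smerlak, JHEP {\bf 06}, 180 (2015), arXiv:1409.0144.

\bibitem{DLP} T.~De~Lorenzo and A.~Perez, Phys. Rev. D {\bf 93}, 124018 (2016), arXiv:1512.04566.

\bibitem{FZ} V.~P.~Frolov and A.~Zelnikov, Phys. Rev. D {\bf 95}, 124028 (2017), arXiv:1704.03043.

\bibitem{ALS} J.~Arrechea, S.~Liberati and M.~Spadafora, ``Semiclassical black hole-white hole transitions: an analytical treatment,'' arXiv:2608.03538.

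\bibitem{CW} R.~D.~Carlitz and R.~S.~Willey, Phys. Rev. D {\bf 36}, 2336 (1987).

\bibitem{Preskill} J.~Preskill, ``Do black holes destroy information?,'' arXiv:hep-th/9209058.

\bibitem{BBCP} E.~Bianchi, M.~Brandsema, K.~Czuprynski and D.~E.~Paraizo, ``Minimum lifetime of a black hole,'' arXiv:2605.03922.

\bibitem{MD} P.~Martin-Dussaud, ``The lifetime of white hole remnants is $M^5$,'' arXiv:2504.05492.

\bibitem{Eardley} D.~M.~Eardley, Phys. Rev. Lett. {\bf 33}, 442 (1974).

\bibitem{ZNS} Ya.~B.~Zel'dovich, I.~D.~Novikov and A.~A.~Starobinsky, ``Quantum effects in white holes,'' Sov. Phys. JETP {\bf 39}, 933 (1974).

\bibitem{WR} R.~M.~Wald and S.~Ramaswamy, ``Particle production by white holes,'' Phys. Rev. D {\bf 21}, 2736 (1980).

\bibitem{BF} V.~S.~Buslaev and L.~D.~Faddeev, Sov. Math. Dokl. {\bf 1}, 451 (1960).

\bibitem{ZF} V.~E.~Zakharov and L.~D.~Faddeev, Funct. Anal. Appl. {\bf 5}, 280 (1971).

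\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, ``Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production,'' arXiv:2612.00124.

\bibitem{SV} A.~Simpson and M.~Visser, JCAP {\bf 02}, 042 (2019), arXiv:1812.07114.

\bibitem{Marchenko} V.~A.~Marchenko, \emph{Sturm-Liouville Operators and Applications} (Birkh\"auser, Basel, 1986), Chapter 3.

\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).

\bibitem{Hayward} S.~A.~Hayward, Phys. Rev. Lett. {\bf 96}, 031103 (2006).

\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).

\bibitem{McMaken} T.~McMaken, Phys. Rev. D {\bf 107}, 125023 (2023), arXiv:2303.03562.

\bibitem{BRV} A.~Barrau, C.~Rovelli and F.~Vidotto, Phys. Rev. D {\bf 90}, 127503 (2014), arXiv:1409.4031.

\end{thebibliography}
\end{document}
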